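\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ex}{\mathrm e}
\newcommand{\D}{\mathbf D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The nonlocal Alexandrov theorem via chords]{A short proof of rigidity and sharp stability\\ in the nonlocal Alexandrov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

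\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ciraolo, Figalli, Maggi and Novaga stating that a bounded set with constant nonlocal mean curvature is a ball, and that the distance from a ball is bounded linearly by the Lipschitz constant of the curvature. Both facts follow from one integration over a union of parallel chords, with no moving planes and no regularity theory. The estimate in $C^2$ then needs only the Schauder estimate for the fractional Laplacian on the round sphere.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the nonlocal counterpart of Alexandrov's characterization of spheres \cite{A}, and with its quantitative forms. Fix $n\ge2$ and $s\in(0,1/2)$. Following \cite{CRS}, and with the normalization of \cite{CFMN}, the $s$-perimeter of $\Om\subset\R^n$ and its nonlocal mean curvature at $p\in\pa\Om$ are
\begin{equation}\label{def:H}
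P_s(\Om)=\int_\Om\int_{\Om^c}\frac{dx\,dy}{|x-y|^{n+2s}}\,,\qquad
H_s^\Om(p)=\frac1{\om_{n-2}}\,\pv\int_{\R^n}\frac{\widetilde\chi_\Om(y)}{|y-p|^{n+2s}}\,dy\,.
\end{equation}
Here $\widetilde\chi_\Om=\chi_{\Om^c}-\chi_\Om$ and $\om_k=\mathcal H^k(\mathbb S^k)$. Our sets are nonempty, open, bounded and possibly disconnected. Such a set is of class $C^{k,\alpha}$ if near each boundary point it is the subgraph of a $C^{k,\alpha}$ function, and $\nu$ denotes its outer unit normal.

If $\Om$ is of class $C^{1,\alpha}$ with $\alpha>2s$, the principal value exists everywhere on $\pa\Om$, and the flow $\Phi_t$ of any $X\in C_c^\infty(\R^n;\R^n)$ satisfies
\begin{equation}\label{def:weak}
\frac d{dt}\Big|_{t=0}P_s(\Phi_t(\Om))=\om_{n-2}\int_{\pa\Om}H_s^\Om\,X\cdot\nu\,d\Hn\,.
\end{equation}
In the borderline class $C^{1,2s}$, constancy of $H_s^\Om$ may be understood in the \emph{pointwise} sense \eqref{def:H} or in the \emph{variational} sense \eqref{def:weak}. We allow either.

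We shall prove the three main results of Ciraolo, Figalli, Maggi and Novaga \cite{CFMN}, starting from rigidity.

\begin{theorem}\label{thm:rigidity}
A bounded open set of class $C^{1,2s}$ with constant nonlocal mean curvature is a ball.
\end{theorem}

Stability is expressed through the quantities
\begin{gather*}
\delta_s(\Om)=\sup_{p\ne q\in\pa\Om}\frac{|H_s^\Om(p)-H_s^\Om(q)|}{|p-q|}\,,\qquad
\eta_s(\Om)=\frac{\diam(\Om)^{2n+2s+1}}{|\Om|^2}\,\delta_s(\Om)\,,\\
\rho(\Om)=\inf\Big\{\frac{R-r}{\diam(\Om)}:\ x\in\Om\,,\ B_r(x)\subset\Om\subset B_R(x)\Big\}\,,
\end{gather*}
the last two of which are scale invariant.

\begin{theorem}\label{thm:stability}
Every bounded open set $\Om$ of class $C^{1,\alpha}$, $\alpha>2s$, satisfies
\begin{equation}\label{eq:rho}
\rho(\Om)\le\frac{2\,\om_{n-2}}{n+2s}\,\frac{\diam(\Om)^{n+2s+1}}{|\Om|}\,\delta_s(\Om)\le\frac{2\,\om_{n-2}}n\,\eta_s(\Om)\,.
\end{equation}
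Furthermore, there are $\eta(n),C(n)>0$ such that, if $\eta_s(\Om)\le\eta(n)$, then after a dilation of $\Om$ there is a bijection $F:\Sp\to\pa\Om$ with
\begin{equation}\label{eq:bilip}
1-C(n)\,\eta_s(\Om)\le\frac{|F(\theta)-F(\sigma)|}{|\theta-\sigma|}\le1+C(n)\,\eta_s(\Om)\qquad\forall\,\theta\ne\sigma\,.
\end{equation}
\end{theorem}

The third result measures the distance from the sphere in a stronger norm.

\begin{theorem}\label{thm:C2}
There are $\eta(n,s),C(n,s)>0$ with the following property. Let $\Om$ be an open set of class $C^{2,\alpha}$, $\alpha>2s$, with $B_{1-2\rho(\Om)}\subset\Om\subset B_1$ and $\eta_s(\Om)\le\eta(n,s)$. Then $\Om$ is convex, and $\pa\Om=F(\Sp)$ for a map $F$ with
\[
\|F-\Id\|_{C^{2,2s}(\Sp)}\le C(n,s)\,\eta_s(\Om)\,.
\]
\end{theorem}

\begin{remark}
These statements are slightly stronger than the original ones. In \cite{CFMN}, Theorem \ref{thm:stability} is stated for sets of class $C^{2,\alpha}$, without the middle term of \eqref{eq:rho} and with $\sqrt{\eta_s(\Om)}$ in \eqref{eq:bilip}, and Theorem \ref{thm:C2} is stated in $C^{2,\tau}$ for $\tau<2s$. As observed there, ellipsoids show that the linear rate is optimal.
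\end{remark}

Rigidity was proved independently by Cabr\'e, Fall, Sol\`a-Morales and Weth \cite{CFSW} for sets of class $C^{2,\alpha}$, and Bucur and Fragal\`a \cite{BF} later treated measurable sets and general kernels. All these proofs use moving planes. In \cite{CFMN,CFSW} there are two kinds of critical position, and one of them requires a delicate computation of the tangential derivatives of $H_s^\Om$. The class $C^{1,2s}$ is reached in \cite{CFMN} through the regularity theory of \cite{BFV}, and the $C^2$ estimate relies on \cite{CG,BFV,CS}.

For stability, \cite{CFMN} proves approximate symmetry in measure, locates the critical planes by repeated reflections, and then improves the resulting square-root rate by a bound on the volume of the asymmetric part of $\Om$ in a slab. Dipierro, Poggesi, Thompson and Valdinoci \cite{DPTV} have given a counterexample to that volume bound, in the generality in which it is used for \cite[Proposition 3.1(b)]{CFMN}. The proof below uses none of these steps, so it also shows that the linear rate holds regardless.

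Our argument is the following. Put the barycenter at the origin, fix a direction $e$, and let $A$ be the union of the chords of $\Om$ parallel to $e$ whose midpoints lie in $\{x\cdot e>\lambda\}$. Once the kernel is truncated, the curvature is a $C^1$ function on all of $\R^n$, and we integrate its derivative in the direction $e$ over $A$. Integrating along each chord gives, in the limit, at most $\delta_s(\Om)|A|$. On the other hand the self-interaction of $A$ cancels, and its interaction with the remaining chords is at least a constant times $\lambda|A|$. So $A$ is negligible when $\lambda$ is a suitable multiple of $\delta_s(\Om)$, and this gives Theorems \ref{thm:rigidity} and \ref{thm:stability} together.

The idea of sliding chords according to the position of their midpoints comes from continuous Steiner symmetrization \cite{Br}. The sign of the interaction between two parallel segments was exploited by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}; see \cite{DV} for fractional seminorms. The closest precedent I know is due to G\'omez-Serrano, Park, Shi and Yao \cite[Theorem C]{GPSY}, who showed by this method that a Lipschitz domain whose Riesz potential is constant on its boundary is a ball. What is added here is to move only the chords beyond a threshold, and to split off a quadratic part of the kernel, whose contribution is computed exactly from the barycenter. This turns a sign into a pointwise linear estimate.

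Section \ref{sec:lemma} introduces the truncated kernels. Section \ref{sec:chords} contains the chord argument and the proof of Theorem \ref{thm:rigidity}, and the two stability theorems are deduced in Section \ref{sec:stab}.

\section{An approximation lemma}\label{sec:lemma}

Write $H=H_s^\Om$ and $K(z)=\om_{n-2}^{-1}|z|^{-n-2s}$. For $\e>0$ set
\[
w_\e(r)=\frac{n+2s}{\om_{n-2}}\,\max\{r,\e\}^{-n-2s-2}\,,\qquad K_\e(z)=\int_{|z|}^\infty w_\e(r)\,r\,dr\,.
\]
Then $K_\e\in C^1(\R^n)$, $K_\e=K$ outside $B_\e$, and $0\le K_\e\uparrow K$ as $\e\downarrow0$. The function
\[
H_\e(x)=\int_{\R^n}\widetilde\chi_\Om(y)\,K_\e(x-y)\,dy=\|K_\e\|_{L^1}-2\int_\Om K_\e(x-y)\,dy
\]
is of class $C^1$ on $\R^n$, with
\begin{equation}\label{eq:grad}
\nabla H_\e(x)=2\int_\Om w_\e(|x-y|)\,(x-y)\,dy\,.
\end{equation}
We only need $H_\e$ to converge weakly on $\pa\Om$. Case (b) below is used solely for the borderline regularity in Theorem \ref{thm:rigidity}.

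\begin{lemma}\label{lem:approx}
Let $\Om$ be a bounded open set such that either
\begin{enumerate}
\item[(a)] $\Om$ is of class $C^{1,\alpha}$ for some $\alpha>2s$, or
\item[(b)] $\Om$ is of class $C^{1,2s}$ and $H$ is constant.
\end{enumerate}
Then $H_\e\rightharpoonup H$ weakly in $L^1(\pa\Om)$ as $\e\to0$.
\end{lemma}

\begin{proof}[Proof in case {\rm (a)}]
In this section constants may depend on $\Om$. If $\mu_p(r)$ is the mean of $\widetilde\chi_\Om$ on $\pa B_r(p)$, then
\begin{equation}\label{eq:diff}
H(p)-H_\e(p)=\pv\int_{B_\e}\mu_p(|z|)\,(K-K_\e)(z)\,dz\,.
\end{equation}
Comparison with the tangent half-space gives $|\mu_p(r)|\le Cr^\alpha$, so $|H-H_\e|\le C\e^{\alpha-2s}$ on $\pa\Om$.
\end{proof}

\begin{proof}[Proof in case {\rm (b)}]
As in Cotlar's inequality for singular integrals, the point is to bound $H_\e$ uniformly. For $p\in\pa\Om$ we have $\nabla H_\e(p)=2\int_{\pa\Om}K_\e(p-y)\,\nu_y\,d\Hn_y$, whose tangential part is at most
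\[
2\int_{\pa\Om}K_\e(p-y)\,|\nu_y-\nu_p|\,d\Hn_y\le C\int_{\pa\Om}\max\{|p-y|,\e\}^{-n}\,d\Hn_y\le\frac C\e\,.
\]
Choose coordinates centered at any boundary point in which $\Om$ is locally $\{x_n<g(\hat x)\}$, with $g(0)=0$ and $|\nabla g(\hat x)|\le C_0|\hat x|^{2s}$. Let $\D_r=\{\hat x\in\R^{n-1}:|\hat x|<r\}$, and for small $\e$ let $\Sigma$ be the graph of $g$ over $\D_\e$. The oscillation of $H_\e$ on $\Sigma$ is then at most $C$.

\smallskip
\noindent\emph{The pointwise sense.} The function $g+2C_0\e^{2s-1}|\hat x|^2$ vanishes at $0$ and is positive outside $\D_\e$, so it attains its minimum in $\D_\e$. At the corresponding point $q\in\Sigma$, a paraboloid of opening $2C_0\e^{2s-1}$ touches $\pa\Om$ from inside. Hence $\mu_q(r)\le C\e^{2s-1}r$ for $r<\e$, and \eqref{eq:diff} gives $H_\e(q)\ge H-C$. The same argument with $-g$ gives a point of $\Sigma$ where $H_\e\le H+C$. Thus $|H_\e|\le C$ on $\Sigma$, and so on $\pa\Om$.

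In $B_\e$ we have $K_\e/K=\tau^\gamma(1+\gamma-\gamma\tau)$, with $\tau=|z|^2/\e^2$ and $\gamma=(n+2s)/2$, and this increases from $0$ to $1$. Hence $H_\e(p)$ is an average over $r\in(0,\e)$ of the integrals $\int_{B_r(p)^c}\widetilde\chi_\Om(y)K(y-p)\,dy$, and it tends to $H$. Dominated convergence concludes.

\smallskip
\noindent\emph{The variational sense.} Computing the first variation of $\int_\Om\int_{\Om^c}K_\e(x-y)$ directly, and also by a change of variables, we find
\begin{multline*}
\int_{\pa\Om}H_\e\,X\cdot\nu\,d\Hn=\int_\Om\int_{\Om^c}\Big[K_\e(x-y)\big(\operatorname{div}X(x)+\operatorname{div}X(y)\big)\\
+\nabla K_\e(x-y)\cdot\big(X(x)-X(y)\big)\Big]\,dx\,dy\,.
\end{multline*}
The integrand is dominated by $C_XK(x-y)$, and the same expression with $K$ in place of $K_\e$ is the first variation of $P_s/\om_{n-2}$. Therefore
\begin{equation}\label{eq:distr}
\int_{\pa\Om}H_\e\,X\cdot\nu\,d\Hn\to\int_{\pa\Om}H\,X\cdot\nu\,d\Hn\,.
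\end{equation}
The functions $X\cdot\nu$ are dense in $L^1(\pa\Om)$, so it remains to bound $H_\e$, and for this it suffices to bound one weighted mean of $H_\e$ on $\Sigma$. For $\e'<\e$ and $\hat x\in\D_\e$, integration in the vertical variable gives
\[
(H_{\e'}-H_\e)(\hat x,g(\hat x))=2\int_{\D_{2\e}}\Gamma(\hat x,\hat y)\,d\hat y\,,\qquad
\Gamma(\hat x,\hat y)=\int_0^{g(\hat x)-g(\hat y)}(K_{\e'}-K_\e)(\hat x-\hat y,h)\,dh\,.
\]
The function $\Gamma$ is antisymmetric, and $|\Gamma|\le C\e^{2s}|\hat x-\hat y|^{1-n-2s}$ on $\D_{2\e}\times\D_{2\e}$. Take $0\le\phi\in C_c^\infty(\D_\e)$ with $\int\phi=1$ and $|\nabla\phi|\le C\e^{-n}$. Then
\[
\Big|\int\phi\,(H_{\e'}-H_\e)\,d\hat x\Big|=\Big|\int_{\D_{2\e}}\int_{\D_{2\e}}\big(\phi(\hat x)-\phi(\hat y)\big)\,\Gamma\,d\hat x\,d\hat y\Big|
\le C\,\e^{-n}\,\e^{2s}\,\e^{n-2s}=C\,.
\]
By \eqref{eq:distr}, with $X$ equal to $\phi(\hat x)\,e_n$ times a cutoff in $x_n$, we have $\int\phi\,H_{\e'}\,d\hat x\to H$ as $\e'\to0$. Hence $|\int\phi\,H_\e\,d\hat x|\le C$, as required.
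\end{proof}

\section{Chords and the Nonlocal Alexandrov Theorem}\label{sec:chords}

Fix $e\in\Sp$. The \emph{chord} through $x\in\Om$ is the connected component of $\Om\cap(x+\R e)$ containing $x$. We denote its endpoints by $a(x),b(x)\in\pa\Om$, with $a(x)\cdot e<b(x)\cdot e$, and the height of its midpoint by
\[
m(x)=\tfrac12\,\big(a(x)+b(x)\big)\cdot e\,.
\]
These are Borel functions, because $|x-a(x)|$ and $|b(x)-x|$ are lower semicontinuous.

\begin{proposition}\label{prop:main}
Let $\Om$ be as in Lemma \ref{lem:approx}, with $\int_\Om y\,dy=0$ and $\delta_s(\Om)<\infty$. Set
\[
c=\frac{n+2s}{\om_{n-2}\diam(\Om)^{n+2s+2}}\,,\qquad\lambda=\frac{\delta_s(\Om)}{2c\,|\Om|}\,.
\]
Then
\begin{equation}\label{eq:main}
|p|^2-|q|^2\le2\lambda\,|p-q|\qquad\forall\,p\in\overline\Om\,,\ q\in\Om^c\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: for every $e$, the set $A=\{x\in\Om:m(x)>\lambda\}$ is negligible.} We estimate $\int_A\pa_eH_\e$ from above and from below. Since $A$ is a union of chords,
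\[
\int_A\pa_eH_\e\,dx=T(H_\e)\,,\qquad\text{where}\quad T(\psi)=\int_A\frac{\psi(b(x))-\psi(a(x))}{|b(x)-a(x)|}\,dx\,.
\]
A point is an endpoint of at most two chords. So Fubini's theorem and the area formula for the projection of $\pa\Om$ onto $e^\perp$ give $|T(\psi)|\le2\|\psi\|_{L^1(\pa\Om)}$. By Lemma \ref{lem:approx},
\begin{equation}\label{eq:upper}
\lim_{\e\to0}\int_A\pa_eH_\e\,dx=T(H)\le\delta_s(\Om)\,|A|=2c\,|\Om|\,\lambda\,|A|\,.
\end{equation}

For $\e<\diam(\Om)$ we have $w_\e\ge c$ on $[0,\diam(\Om)]$. As the barycenter is the origin, \eqref{eq:grad} gives, for $x\in\Om$,
\[
\pa_eH_\e(x)=2c\,|\Om|\,x\cdot e+2\int_\Om G(x-y)\,dy\,,\qquad G(z)=\big(w_\e(|z|)-c\big)_+\,z\cdot e\,.
\]
Since $G$ is odd, $\int_A\int_AG(x-y)=0$. Consider next a chord $\xi+Ie$ of $A$ and a chord $\zeta+Je$ of $\Om\setminus A$, where $\xi,\zeta\in e^\perp$ and $I,J\subset\R$ are intervals. The integral of $G(x-y)$ over this pair of chords is
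\[
\int_0^\infty G(\xi-\zeta+he)\,\Big(|I\cap(J+h)|-|I\cap(J-h)|\Big)\,dh\,.
\]
The first factor is nonnegative. So is the second: the midpoint of $I$ lies to the right of that of $J$, and the overlap of two intervals of given lengths is a nonincreasing function of the distance between their midpoints. By Fubini's theorem $\int_A\int_{\Om\setminus A}G(x-y)\,dy\,dx\ge0$, and therefore
\begin{equation}\label{eq:lower}
\int_A\pa_eH_\e\,dx\ge2c\,|\Om|\int_Ax\cdot e\,dx=2c\,|\Om|\int_Am\,dx\,.
\end{equation}
From \eqref{eq:upper} and \eqref{eq:lower} we get $\int_A(m-\lambda)\le0$, that is, $|A|=0$.

\medskip
\noindent\emph{Step 2: proof of \eqref{eq:main}.} By density we may assume $p\in\Om$ and $q\notin\overline\Om$. Take $e=(p-q)/|p-q|$. For $x$ near $p$ we have $x\in\Om$ and $x-|p-q|\,e\notin\Om$, so that $m(x)\ge x\cdot e-|p-q|/2$. Letting $x\to p$ outside the null set $A$, we obtain
\[
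\lambda\ge p\cdot e-\frac{|p-q|}2=\frac{|p|^2-|q|^2}{2\,|p-q|}\,.\qedhere
\]
\end{proof}

Set $R=\max_{\overline\Om}|p|$ and $r=\min_{\Om^c}|q|$. Since $|p-q|\le|p|+|q|$, inequality \eqref{eq:main} yields
\begin{equation}\label{eq:annulus}
B_r\subset\Om\subset B_R\,,\qquad R-r\le2\lambda\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Translate the barycenter to the origin. Then $\lambda=0$, and \eqref{eq:annulus} says that $\Om=B_R$.
\end{proof}

\section{Stability estimates}\label{sec:stab}

We keep the notation of Section \ref{sec:chords} and abbreviate $\eta=\eta_s(\Om)$, which we may assume finite.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
\emph{Step 1: proof of \eqref{eq:rho}.} Put the barycenter at the origin. If $r>0$, then $0\in\Om$ and $\rho(\Om)\le2\lambda/\diam(\Om)$ by \eqref{eq:annulus}. If $r=0$, then $\diam(\Om)\le2R\le4\lambda$, while $\rho(\Om)\le1$ always. In both cases $\rho(\Om)\le4\lambda/\diam(\Om)$, which is the first inequality in \eqref{eq:rho}. The second follows from $|\Om|\le\diam(\Om)^n$.

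\medskip
\noindent\emph{Step 2: proof of \eqref{eq:bilip}.} Dilate so that $R=1$. Then $\lambda\le C(n)\,\eta$, so we may assume $\lambda\le1/8$, and hence $r\ge3/4$. Every ray from the origin meets $\pa\Om$. It does so only once, since two distinct boundary points on one ray would satisfy $|p|+|q|\le2\lambda$ by \eqref{eq:main}. Thus $\pa\Om$ is parametrized bijectively by $F(\theta)=u(\theta)\,\theta$, with $1-2\lambda\le u\le1$. By \eqref{eq:main} again,
\[
\tfrac32\,|u(\theta)-u(\sigma)|\le|u(\theta)^2-u(\sigma)^2|\le2\lambda\,\big(|u(\theta)-u(\sigma)|+|\theta-\sigma|\big)\,.
\]
So $\Lip(u)\le2\lambda$ and $\Lip(F-\Id)\le4\lambda$, which implies \eqref{eq:bilip}.
\end{proof}

Because the bound on $\Lip(u)$ is already linear in $\eta$, Theorem \ref{thm:C2} can be obtained by perturbation from the round sphere. Let $\Lambda$ be the Zygmund class on $\Sp$, normed in a finite atlas by
\[
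\sup|\psi|+\sup_{x,\,h\ne0}\frac{|\psi(x+h)+\psi(x-h)-2\psi(x)|}{|h|}\,.
\]
This norm is controlled by the Lipschitz norm. The operator
\[
Lf(\theta)=\frac2{\om_{n-2}}\,\pv\int_{\Sp}\frac{f(\theta)-f(\sigma)}{|\theta-\sigma|^{n+2s}}\,d\Hn_\sigma
\]
is an elliptic pseudodifferential operator of order $1+2s$. Indeed, in a stereographic chart it has the form $a_1(-\Delta)^{(1+2s)/2}(a_2f)+a_3f$, with smooth $a_i$ and $a_1,a_2>0$. The classical elliptic estimate in H\"older--Zygmund spaces (see \cite[Chapter 13, \S8]{T}, or apply \cite[Chapter VI, \S5.3]{St} to a parametrix) therefore reads
\begin{equation}\label{eq:schauder}
\|f\|_{C^{2,2s}(\Sp)}\le C(n,s)\,\big(\|Lf\|_\Lambda+\|f\|_{C^0}\big)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
Constants now depend only on $n$ and $s$. The inclusions $B_{1-2\rho(\Om)}\subset\Om\subset B_1$ and \eqref{eq:rho} show that the barycenter $\mathbf b$ and the radius $R=\max_{\overline\Om}|p-\mathbf b|$ satisfy $|\mathbf b|+|R-1|\le C\eta$. It is thus enough to treat $(\Om-\mathbf b)/R$, that is, to work in the setting of Step 2 above.

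Let $f=\log u$. By \eqref{eq:main}, the component of $p\in\pa\Om$ tangent to $\pa\Om$ has length at most $\lambda<|p|$. So the rays are transversal to $\pa\Om$, and $f\in C^{2,\alpha}$ by the implicit function theorem. We know that $\|f\|_{C^1}\le C\eta$, and we must prove that $\|f\|_{C^{2,2s}}\le C\eta$.

\medskip
\noindent\emph{Step 1: the equation for $f$.} On the compact manifold with boundary
\[
M=\{(t,\theta,v):\ |t|\le\pi\,,\ \theta,v\in\Sp\,,\ v\perp\theta\}
\]
define $\sigma_t=\theta\cos t+v\sin t$ and
\[
Q=\frac{f(\sigma_t)-f(\theta)}t=\int_0^1\nabla f(\sigma_{\kappa t})\cdot\dot\sigma_{\kappa t}\,d\kappa\,.
\]
Then $\|Q\|_{C^0(M)}\le C\eta\le1$ and $\|Q\|_{C^{1,2s}(M)}\le C\|f\|_{C^{2,2s}}$. For $W\in C^1(M)$ put
\[
\mathcal IW(\theta)=\int_0^\pi\frac{E_t(\theta)}{t^{1+2s}}\,dt\,,\qquad
E_t(\theta)=\frac1{\om_{n-2}}\int_{\Sp\cap\theta^\perp}\big(W(t,\theta,v)-W(-t,\theta,v)\big)\,d\mathcal H^{n-2}_v\,.
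\]

By scaling, the function
\[
V(\theta)=\ex^{2sf(\theta)}H(F(\theta))-H_s^{B_1}
\]
is the difference between the curvatures of $\ex^{-f(\theta)}\Om$ and $B_1$ at their common boundary point $\theta$. Hence it equals $-2$ times the signed integral of $K(x-\theta)$ over the region between the two boundaries. The points $x=\ex^{\kappa tQ}\sigma_t$, with $0<\kappa<1$ and $|t|<\pi$, cover this region twice. The signed volume element is $tQ\,\ex^{n\kappa tQ}|\sin t|^{n-2}\,d\kappa\,dt\,dv$, and $|x-\theta|=|t|\,\beta(t,\kappa Q)$, where
\[
\beta(t,z)=\Big(\frac{(\ex^{tz}-1)^2+2\,\ex^{tz}(1-\cos t)}{t^2}\Big)^{1/2}
\]
is smooth and positive on $[-\pi,\pi]\times\R$. It follows that
\[
V=-\mathcal I\big[Q\,\Psi(t,Q)\big]\,,\qquad\Psi(t,z)=\Big(\frac{\sin t}t\Big)^{n-2}\int_0^1\frac{\ex^{n\kappa tz}}{\beta(t,\kappa z)^{n+2s}}\,d\kappa\,.
\]
Here the two ways of taking the principal value agree. Indeed, for fixed $\kappa$ and $v$, the set $\{t:|x-\theta|<\e\}$ differs from a symmetric interval by a set of length $O(\e^2)$, on which the integrand is $O(\e^{-1-2s})$.

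The function $\Psi$ is smooth, so $\Psi(t,z)=\Psi(t,0)+z\,\Psi_1(t,z)$ with $\Psi_1$ smooth. Polar coordinates about $\theta$ show that $\mathcal I[Q\,\Psi(t,0)]=-Lf$. We arrive at
\begin{equation}\label{eq:f}
Lf=V+\mathcal IW\,,\qquad W=Q^2\,\Psi_1(t,Q)\,.
\end{equation}

\medskip
\noindent\emph{Step 2: absorbing the nonlinear term.} As in \cite{CFMN}, comparison with the circumscribed and inscribed balls controls $H$. Namely, $V\ge0$ at a maximum point of $f$ and $V\le0$ at a minimum point, so $V$ vanishes somewhere. Since $\Lip(H\circ F)\le C\delta_s(\Om)\le C\eta$ and $\|f\|_{C^1}\le C\eta$, we obtain first $|H|\le C$, then $\Lip(V)\le C\eta$, and finally
\begin{equation}\label{eq:V}
\|V\|_\Lambda\le C\eta\,.
\end{equation}

Let $N=\|W\|_{C^{1,2s}(M)}$. As $W$ is quadratic in $Q$, the chain rule and the interpolation inequalities for H\"older norms give
\begin{equation}\label{eq:N}
N\le C\big(\|Q\|_{C^0}\|Q\|_{C^{1,2s}}+\|Q\|_{C^{0,2s}}\|Q\|_{C^1}\big)\le C\,\|Q\|_{C^0}\|Q\|_{C^{1,2s}}\le C\eta\,\|f\|_{C^{2,2s}}\,.
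\end{equation}
Writing $v$ in a smooth local orthonormal frame, we see that $\|E_t\|_{C^{1,2s}}\le CN$. Since $W(t,\cdot)-W(-t,\cdot)=\int_{-t}^t\pa_tW$, we also have $\|E_t\|_{C^{0,2s}}\le CNt$. So the second differences of $E_t$ with step $h$ are at most $CN|h|^{2s}\min\{t,|h|\}$, and those of $\mathcal IW$ are at most
\[
CN\,|h|^{2s}\int_0^\infty\frac{\min\{t,|h|\}}{t^{1+2s}}\,dt\le CN\,|h|\,.
\]
Also $|\mathcal IW|\le CN$, and thus $\|\mathcal IW\|_\Lambda\le CN$. Combining this with \eqref{eq:schauder}--\eqref{eq:N} gives
\[
\|f\|_{C^{2,2s}}\le C\eta+C\eta\,\|f\|_{C^{2,2s}}\,.
\]
The norm is finite because $\alpha>2s$, so for $\eta\le\eta(n,s)$ the last term can be absorbed. This proves the estimate for $F(\theta)=\ex^{f(\theta)}\theta$. After decreasing $\eta(n,s)$, all principal curvatures of $\pa\Om$ are positive, and $\Om$ is convex.
\end{proof}

\end{document}
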